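\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\def\bP{\mathbb P}
\def\bA{\mathbb A}
\def\bN{\mathbb N}
\def\bZ{\mathbb Z}
\def\bQ{\mathbb Q}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\oX{\overline{X}}
\def\Spec{\operatorname{Spec}}

\newtheoremstyle{mystyle}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{mystyle}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newtheoremstyle{myreview}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{myreview}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Review}[Theorem]{}

\begin{document}

\title{Tropical Compactifications from Dickson's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tevelev's theorem that a subvariety of a
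torus has a tropical compactification in a smooth toric variety,
with combinatorial normal crossings and Cohen--Macaulay
zero-dimensional strata. The multiplication map is flat over a toric
chart as soon as certain monomials are linearly independent on the
subvariety, and Dickson's lemma shows that they are independent for
all charts of a fine enough fan. No Hilbert scheme, Gr\"obner fan or
flattening theorem is used.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Fix an algebraically closed field $k$, a torus $T=(k^*)^n$, and a
non-empty closed subvariety $X\subset T$. Each toric variety $\bP$
of $T$ determines a closure $\oX\subset\bP$ of~$X$, and the action
of $T$ restricts to the {\em multiplication map}
$$\Psi:\,T\times\oX\to\bP,\quad (t,x)\mapsto tx.$$

\begin{Definition}
Following \cite{T}, $\oX\subset\bP$ is a {\em tropical
compactification} when $\oX$ is proper and $\Psi$ is flat and
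surjective. The {\em boundary divisors} of $\oX$ are the
intersections $\oX\cap D$ with the irreducible toric divisors $D$
of~$\bP$.
\end{Definition}

The purpose of this note is an elementary proof of the main theorem
of \cite{T}.

\begin{Theorem}[{Tevelev \cite[Theorem~1.2]{T}}]\label{MainTh}
There is a smooth toric variety $\bP$ in which the closure of $X$ is
a tropical compactification. Every tropical compactification in a
smooth toric variety has the following properties.
\begin{enumerate}
\item The boundary divisors are effective Cartier divisors, and
their union is $\oX\setminus X$.
\item If $B_1,\ldots,B_r$ are the boundary divisors cut out by $r$
distinct toric divisors, then each component of
$B_1\cap\ldots\cap B_r$ has codimension $r$ in $\oX$.
\item If in addition $r=\dim X$, then $\oX$ is Cohen--Macaulay at
each point of $B_1\cap\ldots\cap B_r$.
\end{enumerate}
\end{Theorem}

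In \cite{T} the $B_i$ are called irreducible divisors, while the
argument given there concerns the intersections of $\oX$ with
irreducible toric divisors, as above. The theorem has to be read in
this way: Example~\ref{threelines} shows that it is false for
arbitrary irreducible components of $\oX\setminus X$.

The difficulty lies in making $\Psi$ flat. For this we use one
sequence of fans, the same for all~$X$.

\begin{Definition}
For $d\ge1$, let $\cF_d$ be the complete fan into which $\bQ^n$ is
cut by the hyperplanes $a^\perp$, where $a\in\bZ^n\setminus\{0\}$
and $|a_i|\le d$ for all $i$. Its $n$-dimensional cones are called
{\em $d$-chambers}.
\end{Definition}

\begin{Theorem}\label{FlatTh}
There exists $d$, depending on $X$, such that $\Psi$ is flat
whenever the fan of $\bP$ is a subdivision of $\cF_d$.
\end{Theorem}

Both theorems are proved in Section~\ref{main}, and
Section~\ref{examples} contains two examples. Apart from the basic
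properties of toric varieties, flat modules and regular sequences,
we use four textbook facts. Theorem~\ref{FlatTh} needs only the
first two.
\begin{itemize}
\item Dickson's lemma: an increasing sequence of ideals of $\bN^n$
(subsets $J$ with $J+\bN^n\subset J$, where $0\in\bN$) is eventually
constant.
\item K\"onig's lemma: an infinite rooted tree in which each vertex
has finitely many children has an infinite branch.
\item Every fan has a smooth subdivision \cite[Theorem~11.1.9]{CLS}.
\item A flat morphism of schemes of finite type over $k$ is open
\cite[2.4.6]{EGA}.
\end{itemize}

\begin{Review}\textsc{Earlier Proofs.}
Tevelev divides $X$ by its stabilizer and takes the normalized
closure of a torus orbit in a Hilbert scheme. He identifies $\Psi$
with an open part of the universal family, and then shows that
$\Psi$ is compatible with base change to a toric resolution. Gubler
\cite[\S\S10,~12]{G} extends this method to valued fields in terms
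of the Gr\"obner fan; see also \cite[\S6.4]{MS}, and \cite{KH,D+}
for coherent sheaves. A second approach, proposed by Lafforgue in a
remark recorded in \cite{T}, goes through equivariant
Raynaud--Gruson flattening \cite{TV}. Gabber's unpublished toric
flattening theorem, reported in \cite{L}, is a related result.
Khovanskii \cite{Kh} has an elementary proof of the good
compactification theorem of De Concini and Procesi, which says that
$\oX$ can be made to avoid all orbits of codimension greater than
$\dim X$. That statement does not include flatness or the
Cohen--Macaulay property.

The proof below works in the coordinate ring of a chart of
$T\times\oX$ itself, and exhibits it as a localization of a free
algebra (that is, one which is free as a module). There is no
parameter space to construct, no auxiliary family to compare with
$T\times\oX$, and no base change step.
\end{Review}

\begin{Remark}
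The ideas behind our two lemmas come from Gr\"obner theory, although
we use none of its results. Lemma~\ref{free} adapts the classical
proof that a Gr\"obner degeneration is free on the standard
monomials \cite[Theorem~15.17]{E}. Its closest relatives are the
versions over a Gr\"obner cone due to Bossinger, Mohammadi and
N\'ajera Ch\'avez \cite[Theorem~3.14]{BMN} and to Kaveh and Manon
\cite{KM}. Lemma~\ref{fine} is modelled on two proofs that an ideal
has finitely many initial ideals \cite{MR}: Logar's chain argument
\cite[Theorem~1.2]{St} and the compactness argument of
\cite{Sc,Si}. Our contribution is to run both arguments with the
partial order of an arbitrary cone and to apply them directly
to~$\Psi$. This removes homogenization, term orders, and the
construction of the Gr\"obner fan.
\end{Remark}

\section{Tropical Compactifications}\label{main}

In this section $X$ may be any non-empty closed subscheme of $T$.
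Closures are scheme-theoretic, and the codimension of an irreducible
closed subset is the dimension of the local ring at its generic
point. Cones are rational polyhedral cones in $\bQ^n$. A strictly
convex cone $\sigma$ has the chart $U_\sigma=\Spec k[S_\sigma]$,
where
$$S_\sigma=\{a\in\bZ^n\,|\,\langle a,w\rangle\ge0
\ \hbox{for all}\ w\in\sigma\}.$$
Let $x_1,\ldots,x_n\in\cO(X)$ be the restrictions of the coordinates
of $T$, and put $y_i=x_i^{-1}$. Thus the monomials $x^a$ and $y^a$
are functions on~$X$.

\begin{Definition}
Let $\sigma$ be an $n$-dimensional cone in the positive orthant
$\bQ^n_{\ge0}$. Write $b<_\sigma a$ if
$a-b\in S_\sigma\setminus\{0\}$. This is a strict partial order,
because it implies $\langle b,w\rangle<\langle a,w\rangle$ for $w$
in the interior of $\sigma$. Put
$$J_\sigma=\bigl\{a\in\bN^n\,\big|\,
y^a\in\operatorname{span}_k\{y^b\,|\,b\in\bN^n,\ b<_\sigma a\}\bigr\}.$$
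We say that $\sigma$ is {\em good} if the functions $y^a$, for
$a\in\bN^n\setminus J_\sigma$, are linearly independent over~$k$,
and {\em bad} otherwise.
\end{Definition}

Multiplying a relation by a monomial shows that $J_\sigma$ is an
ideal of $\bN^n$. If $\tau\subset\sigma$ is another $n$-dimensional
cone, then $S_\tau\supset S_\sigma$, so $J_\tau\supset J_\sigma$. In
particular, {\em an $n$-dimensional subcone of a good cone is good}.

\begin{Lemma}\label{fine}
For all large $d$, every $d$-chamber in $\bQ^n_{\ge0}$ is good.
\end{Lemma}

\begin{proof}
Suppose not. There are finitely many $d$-chambers for each $d$, and
the $d$-chamber containing a bad $(d+1)$-chamber is bad. So
K\"onig's lemma gives a sequence
$\sigma_1\supset\sigma_2\supset\ldots$ in which $\sigma_d$ is a bad
$d$-chamber. By Dickson's lemma, the ideals
$J_{\sigma_1}\subset J_{\sigma_2}\subset\ldots$ are eventually equal
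to one ideal $J$. As the chambers are bad, there is a relation
$$\sum_{a\in F}c_ay^a=0,\qquad c_a\in k^*,$$
with $F\subset\bN^n\setminus J$ finite and non-empty. Take $d$ such
that $F\subset[0,d]^n$. No difference of two elements of $F$ changes
sign on $\sigma_d$, so $<_{\sigma_d}$ orders $F$ totally. The
relation shows that the largest element of $F$ lies in
$J_{\sigma_d}\subset J$, a contradiction.
\end{proof}

\begin{Lemma}\label{free}
Let $\sigma$ be a good cone and let $\oX_\sigma$ be the closure of
$X$ in $U_\sigma$. Then $\Psi:\,T\times\oX_\sigma\to U_\sigma$ is
flat.
\end{Lemma}

\begin{proof}
We work inside $\cO(T\times X)=\cO(X)[t_1^{\pm1},\ldots,t_n^{\pm1}]$.
Put $z_i=t_ix_i$, so that $t^a=z^ay^a$. Since the $x_i$ are units,
the monomials $z^m$, $m\in\bZ^n$, form a basis of this ring over
$\cO(X)$. The map $\Psi^*$ identifies $\cO(U_\sigma)$ with
$$A=k[z^s\,|\,s\in S_\sigma].$$
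By the definition of closure, $\cO(\oX_\sigma)$ is the subalgebra of
$\cO(X)$ generated by the $x^s=z^st^{-s}$ with $s\in S_\sigma$.
Hence $\cO(T\times\oX_\sigma)$ is the subring
$A[t_1^{\pm1},\ldots,t_n^{\pm1}]$, which is a localization of the
subring $C=A[t_1,\ldots,t_n]$. So it is enough to show that $C$ is a
free $A$-module. We claim that the $t^a$ with
$a\in\bN^n\setminus J_\sigma$ form a basis.

{\em They span.} If $a\in J_\sigma$, write $y^a=\sum c_by^b$ with
$c_b\in k$, $b\in\bN^n$ and $b<_\sigma a$. Multiplying by $z^a$
gives
$$t^a=\sum c_b\,z^{a-b}\,t^b,\qquad z^{a-b}\in A.$$
Fix an integral vector $w$ in the interior of $\sigma$. Then
$0\le\langle b,w\rangle<\langle a,w\rangle$ for each $b$ in the sum.
By induction on $\langle a,w\rangle$, the span contains $t^a$ for
all $a\in\bN^n$.

{\em They are independent.} A relation $\sum g_at^a=0$ with
$g_a\in A$ reads $\sum(g_az^a)y^a=0$. The coefficient of each $z^m$
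in it is a $k$-linear relation among the $y^a$,
$a\in\bN^n\setminus J_\sigma$. All these relations are trivial
because $\sigma$ is good. So every $g_a$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FlatTh}]
Inverting some of the coordinates of $T$ preserves each $\cF_d$, and
any orthant can be made positive in this way. Take $d$ large enough
for Lemma~\ref{fine} in each of these $2^n$ coordinate systems. A
maximal cone $\sigma$ of a subdivision of $\cF_d$ lies in a
$d$-chamber, which lies in an orthant. So $\sigma$ is good in the
corresponding coordinates. We have
$\Psi^{-1}(U_\sigma)=T\times\oX_\sigma$, and therefore $\Psi$ is
flat over $U_\sigma$ by Lemma~\ref{free}. These charts cover~$\bP$.
\end{proof}

It remains to draw the consequences of flatness. As in \cite{T}, the
statements about the boundary come from pulling back a regular
sequence.

\begin{proof}[Proof of Theorem~\ref{MainTh}]
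Take $d$ as in Theorem~\ref{FlatTh}, and let $\bP'$ be the toric
variety of a smooth subdivision of $\cF_d$. It is complete, so the
closure $\oX\subset\bP'$ is proper. The map $T\times\oX\to\bP'$ is
flat, so its image $\bP$ is open. Being also $T$-invariant, $\bP$ is
a smooth toric variety. It contains $\oX$, and $T\times\oX\to\bP$ is
flat and surjective. This proves existence.

Now let $\oX\subset\bP$ be any tropical compactification with $\bP$
smooth. Let $D_1,\ldots,D_r$ be distinct irreducible toric divisors,
put $B_i=\oX\cap D_i$, and let $p$ be a point of
$B_1\cap\ldots\cap B_r$, not necessarily closed. Choose a toric
chart $U=\bA^m\times(k^*)^{n-m}$ containing~$p$, and coordinates on
$T$ such that $D_i\cap U$ is the $i$-th coordinate hyperplane. Put
$R=\cO(\oX\cap U)$. The first $r$ coordinates form a regular
sequence on~$U$. By flatness, their pullbacks $t_1x_1,\ldots,t_rx_r$
form a regular sequence in $R[t_1^{\pm1},\ldots,t_n^{\pm1}]$. The
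$t_j$ are units, so $x_i$ is a non-zerodivisor in
$$\bigl(R/(x_1,\ldots,x_{i-1})\bigr)[t_1^{\pm1},\ldots,t_n^{\pm1}],$$
and hence in $R/(x_1,\ldots,x_{i-1})$. Thus the local equations
$x_1,\ldots,x_r$ of $B_1,\ldots,B_r$ form a regular sequence in the
maximal ideal of $\cO_{\oX,p}$.

For $r=1$ this says that the boundary divisors are Cartier. Their
union is $\oX\setminus T$, which equals $\oX\setminus X$ since $X$
is closed in $T$. This proves~(1). If $p$ is the generic point of a
component of $B_1\cap\ldots\cap B_r$, then
$\cO_{\oX,p}/(x_1,\ldots,x_r)$ is Artinian, so $\cO_{\oX,p}$ is
Cohen--Macaulay of dimension~$r$. This proves~(2). It also
proves~(3), because for $r=\dim X=\dim\oX$ the components are
points.
\end{proof}

\begin{Remark}
The proof of Lemma~\ref{fine} gives no bound on $d$, and $\cF_d$ is
usually much finer than necessary. To compute a fan one can apply
Lemma~\ref{free} to other good cones. For instance, let $\sigma$ be
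the cone of non-negative weights for which each element of a reduced
Gr\"obner basis of the ideal of relations among $y_1,\ldots,y_n$
attains its largest weight at its leading term. Then $J_\sigma$
contains the leading exponents, so its complement consists of
exponents of standard monomials, and $\sigma$ is good.
\end{Remark}

\section{Hypersurfaces}\label{examples}

Nothing in this section is needed for the proofs above. The first
example illustrates good cones, and the second justifies our
definition of boundary divisors.

\begin{Example}
Let the ideal of $X$ be generated by a polynomial $f$ in the inverse
coordinates, divisible by none of them and of degree at most $d$ in
each. The polynomial relations among $y_1,\ldots,y_n$ are then the
multiples of~$f$. If $\sigma\subset\bQ^n_{\ge0}$ is a $d$-chamber,
then $f$ has a $<_\sigma$-largest exponent $a$, so
$a+\bN^n\subset J_\sigma$. Every non-zero multiple of $f$ has an
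exponent in $a+\bN^n$, as one sees from its terms of top weight with
respect to an interior vector of~$\sigma$. Hence $\sigma$ is good.
The other orthants are treated in the same way, so
Theorem~\ref{FlatTh} holds with this~$d$.
\end{Example}

\begin{Example}\label{threelines}
Consider the surface
$$X=\{x_3=(x_1-1)(x_2-1)(x_1-x_2)\}\subset(k^*)^3.$$
We claim that in {\em every} tropical compactification
$\oX\subset\bP$ with $\bP$ smooth, three irreducible components of
$\oX\setminus X$ have a common point. Their intersection then has
codimension $2$ rather than~$3$.

Let $\rho$ be the ray spanned by $(0,0,1)$. The closure of $X$ in
$U_\rho=(k^*)^2\times\bA^1$ meets the orbit
$O_\rho=(k^*)^2\times\{0\}$ in the lines $x_1=1$, $x_2=1$ and
$x_1=x_2$, all of which pass through $(1,1,0)$. So it suffices to
show that $\rho$ belongs to the fan of~$\bP$.

The order of vanishing along $x_1=1$ is a valuation of
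$k(X)=k(x_1,x_2)$ with values $0,0,1$ on $x_1,x_2,x_3$. It has a
center on the proper variety $\oX$, so some cone of the fan
contains~$\rho$. Let $\sigma$ be the smallest one. The toric
morphism $U_\rho\to U_\sigma$ induces a surjective homomorphism of
tori $O_\rho\to O_\sigma$ between the closed orbits, and it sends
the three lines into $\oX\cap O_\sigma$. By
Theorem~\ref{MainTh}(2), this non-empty set has dimension
$2-\dim\sigma$, so $\dim\sigma\le2$. If $\dim\sigma=2$, then
$O_\rho\to O_\sigma\simeq k^*$ is a non-trivial character of
$(k^*)^2$ that is constant on both $x_1=1$ and $x_2=1$. No such
character exists. Hence $\sigma=\rho$.
\end{Example}

\end{document}
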